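# Preserving Definable Models of Horn Clauses by Expanding Definitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Angelis, Fioravanti, Pettorossi, and Proietti proved that, if a set of constrained Horn clauses has a model definable in a class $\mathcal A$ of constraints, then so does every set derived from it by the unfold/fold rules. Their proof carries a model through the derivation, together with an invariant called tightness. We give a shorter proof that does neither. Once the new predicates are expanded into their definitions, a definition becomes a valid formula, folding and constraint replacement become equivalences, and unfolding remains resolution. Hence the expanded final clauses are consequences of the initial ones, and the theorem follows by one substitution. We also give a short proof of the partial converse obtained by the same authors, without their hypothesis that excludes self-unfolding.

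**Keywords:** Program Verification, Constrained Horn Clauses, Program Transformation, Definable Models

## 1 Introduction

Many program verification problems amount to showing that a set of *constrained Horn clauses* (CHCs) is satisfiable. A CHC solver usually does so by finding a model expressible in a class $\mathcal A$ of constraints, such as linear integer arithmetic (LIA). Such an $\mathcal A$-*definable* model may fail to exist even for satisfiable clauses.

For example, the following clauses state that a program computing triangular numbers has at most one output for each input:

1. $\mathit{false}\leftarrow U\neq V,\ t(N,U),\ t(N,V)$
2. $t(N,U)\leftarrow N=0,\ U=0$
3. $t(N,U)\leftarrow N>0,\ t(N-1,U-N)$

They are satisfiable. However, in every model $t(N,U)$ coincides, for $N\ge 0$, with the relation $2U=N(N+1)$, which LIA cannot define. Now introduce the definition

4. $tt(N,U,V)\leftarrow t(N,U),\ t(N,V)$

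By unfolding, simplifying constraints, and folding, we can replace clauses 1 and 4 by:

5. $\mathit{false}\leftarrow U\neq V,\ tt(N,U,V)$
6. $tt(N,U,V)\leftarrow N=0,\ U=0,\ V=0$
7. $tt(N,U,V)\leftarrow N>0,\ tt(N-1,U-N,V-N)$

The resulting set has a LIA-definable model, where $t$ is *true* and $tt(N,U,V)$ is $U=V$.

Thus, a transformation can create a definable model. The main theorem of De Angelis et al. (2018, Theorem 4), called $\mathcal A$-*soundness*, says that it can never destroy all of them. We refer to their paper as DFPP.

The example already shows the idea of our proof. Read $tt(N,U,V)$ as an abbreviation for $t(N,U)\wedge t(N,V)$. Then clause 4 is a tautology, clause 5 is clause 1, and clauses 6 and 7 follow from clauses 2 and 3. So any solution for $t$ gives one for $tt$.

This paper makes two contributions. (1) We turn this observation into a proof of $\mathcal A$-soundness. It rests on one lemma, which mentions neither $\mathcal A$ nor a particular model. (2) We give a short proof of a stronger form of the converse result (DFPP, Theorem 5). The proofs use only elementary first order logic.

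Section 2 fixes the notation. Section 3 states the rules and the results and proves the main theorem. Section 4 applies it to the Predicate Pairing strategy, and Section 5 discusses earlier work. The Appendix contains the proof of the converse and a counterexample concerning the wording of the folding rule.

## 2 Constrained Horn Clauses

We work in a first order language with equality, some of whose predicate symbols are *user-defined*. All other symbols have a fixed interpretation $\mathbb D$, and by an *interpretation* we always mean an extension of $\mathbb D$ to the user-defined predicates. For sets of sentences $\Phi$ and $\Psi$, we write $\Phi\models\Psi$ if every interpretation that satisfies $\Phi$ satisfies $\Psi$.

Let $\mathcal A\subseteq\mathcal C$ be sets of formulas without user-defined predicates. Both contain *true*, *false*, and the equalities between terms, and both are closed under conjunction. As usual, variables may be renamed. The members of $\mathcal C$ are called *constraints*.

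An *atom* has the form $p(X)$, where $p$ is user-defined and $X$ is a tuple of distinct variables. Other arguments are shorthand for fresh variables constrained by equalities. A *clause* $H\leftarrow c,G$ is the universal closure of $c\wedge G\rightarrow H$, where $H$ is an atom or *false*, $c$ is a constraint, and $G$ is a conjunction of atoms whose order is immaterial. We use the same notation when the head and the body are arbitrary formulas.

**Definition 1.** Let $\mathcal A^{\exists\vee}$ be the set of formulas $\exists Y(\varphi_1\vee\dots\vee\varphi_k)$ with $k\geq 1$ and $\varphi_1,\dots,\varphi_k\in\mathcal A$. An interpretation is $\mathcal A$-*definable* if it assigns to each user-defined predicate a relation defined in $\mathbb D$ by a formula of $\mathcal A^{\exists\vee}$.

These are the interpretations described by the *symbolic interpretations* of DFPP (Definition 1). By moving quantifiers to the front and distributing $\wedge$ over $\vee$, we get the following closure property.

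**(Cl)** In an $\mathcal A$-definable interpretation, every formula built from atoms and members of $\mathcal A$ by $\wedge$, $\vee$, and $\exists$ is equivalent to a formula of $\mathcal A^{\exists\vee}$ with no additional free variables.

## 3 Transformation Rules and Preservation of $\mathcal A$-definable Models

A *transformation sequence* is a sequence $P_0,\dots,P_n$ of sets of clauses in which each $P_{i+1}$ comes from $P_i$ by one of the four rules below. We write $\mathit{Defs}_i$ for the set of clauses introduced by R1 in the first $i$ steps.

**(R1) Definition.** Add a clause $\mathit{newp}(X)\leftarrow d,B$. Here $\mathit{newp}$ occurs in none of $P_0,\dots,P_i$, the constraint $d$ is in $\mathcal A$, and $B$ is a non-empty conjunction of atoms whose predicates occur in $P_0$. The variables $X$ are free in $(d,B)$, and the other free variables of $(d,B)$ are called *local*.

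**(R2) Unfolding.** Take a clause $C$: $H\leftarrow c,p(X),G$ in $P_i$. Let $p(X)\leftarrow c_j,B_j$, for $j=1,\dots,m$ with $m\geq0$, be all the clauses for $p$ in $P_i$, renamed so that they share only $X$ with $C$. Replace $C$ by the $m$ clauses $C_j$: $H\leftarrow c,c_j,B_j,G$.

**(R3) Folding.** Take a clause $C$: $H\leftarrow c,B\vartheta,G$ in $P_i$, where $\vartheta$ is a substitution and $D$: $K\leftarrow d,B$ is a clause of $\mathit{Defs}_i$, renamed apart from $C$, with local variables $Y$. Let $e$ be a constraint such that $\mathbb D\models\forall(c\leftrightarrow e\wedge d\vartheta)$ and

> **(L)** $Y\vartheta$ is a tuple of distinct variables, none of which occurs in $H$, $e$, $K\vartheta$, or $G$.

Replace $C$ by $E$: $H\leftarrow e,K\vartheta,G$.

**(R4) Constraint Replacement.** Replace clauses $H\leftarrow c_j,G$ $(j=1,\dots,k)$ of $P_i$ by clauses $H\leftarrow d_j,G$ $(j=1,\dots,m)$, provided that
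$$\mathbb D\models\forall\big(\exists Y(c_1\vee\dots\vee c_k)\leftrightarrow\exists Z(d_1\vee\dots\vee d_m)\big),$$
where $Y$ and $Z$ are the free variables of the respective disjunctions that do not occur in $(H,G)$.

These are the rules of DFPP, with one misprint corrected: their Condition (iii.1) on folding has $c$ where (L) has $e$. Condition (L) is what their proof uses, and what their Example 3 needs for folding clause 13. With the printed wording the theorem is false (see the Appendix).

**Definition 2.** A transformation sequence $P_0,\dots,P_n$ is $\mathcal A$-*sound* if $P_n$ has an $\mathcal A$-definable model whenever $P_0$ has one. It is $\mathcal A$-*complete* if the converse implication holds.

Fix a transformation sequence. Call a predicate *new* if it is introduced by R1, and *old* otherwise.

**Definition 3 (Expansion).** The *expansion* $\varphi^*$ of a formula $\varphi$ is obtained by replacing each atom $\mathit{newp}(t)$ with a new predicate by
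$$\big(\exists Y(d\wedge B)\big)\{X/t\},$$
where $\mathit{newp}(X)\leftarrow d,B$ is the definition of $\mathit{newp}$ in $\mathit{Defs}_n$, the variables $Y$ are its local variables, and the substitution avoids capture. Sets of clauses are expanded clause by clause.

Expansion adds no free variables. By R1, only old predicates occur in $P_0$ and in the bodies of definitions. Hence $P_0^*=P_0$, and no expansion contains a new predicate.

**Lemma 1.** $P_i^*\models P_{i+1}^*$, *for* $i=0,\dots,n-1$.

*Proof.* We show that the expansions of the added clauses follow from $P_i^*$.

(R1) The definition expands to $\exists Y(d\wedge B)\leftarrow d,B$, which is valid.

(R2) The clause $C_j^*$ follows from $H^*\leftarrow c,p(X)^*,G^*$ and $p(X)^*\leftarrow c_j,B_j^*$, both in $P_i^*$.

(R3) Put $Z=Y\vartheta$. By (L), up to the names of bound variables, $E^*$ is $H^*\leftarrow e,\ \exists Z(d\vartheta\wedge B\vartheta),\ G^*$, and no variable of $Z$ is free in $H^*$, $e$, or $G^*$. So the quantifier can be dropped. Replacing $e\wedge d\vartheta$ by the equivalent $c$ then gives $C^*$.

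(R4) The removed clauses and the added ones both expand to sets equivalent to $H^*\leftarrow\psi,G^*$, where $\psi$ is either side of the equivalence in R4. $\Box$

**Theorem 1 ($\mathcal A$-Soundness; DFPP, Theorem 4).** *If $P_0,\dots,P_n$ is a transformation sequence and $P_0$ has an $\mathcal A$-definable model, then $P_n$ has an $\mathcal A$-definable model.*

*Proof.* Let $\mathbb M$ be an $\mathcal A$-definable model of $P_0=P_0^*$. By Lemma 1, $\mathbb M\models P_n^*$. Let $\mathbb M^*$ give each atom $A$ the meaning that $A^*$ has in $\mathbb M$. Then $\mathbb M^*\models P_n$. Since the constraints of the definitions are in $\mathcal A$, property (Cl) shows that $\mathbb M^*$ is $\mathcal A$-definable. $\Box$

This completes the proof of the main theorem.

The auxiliary result on which DFPP base their proof (their Theorem 3) also follows from Lemma 1. Call an interpretation *tight* on a set of definitions if it makes the head of each of them equivalent to its body, with the local variables existentially quantified. An $\mathcal A$-definable model $\mathbb M$ of $P_i$ that is tight on $\mathit{Defs}_i$ satisfies $P_i^*$, and hence $P_{i+1}^*$. So $\mathbb M^*$ is an $\mathcal A$-definable model of $P_{i+1}$, and it is tight on $\mathit{Defs}_{i+1}$ by construction.

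We now turn to the converse of Theorem 1, which fails in general by the example in the Introduction. Following DFPP, an application of R3 is *reversible* if the definition $D$ belongs to $P_i$ and differs from $C$.

**Theorem 2 ($\mathcal A$-Completeness).** *Suppose that in a transformation sequence every folding is reversible, and in every unfolding the constraints $c_1,\dots,c_m$ belong to $\mathcal A$. Then the sequence is $\mathcal A$-complete.*

The proof is in the Appendix. The hypothesis on unfolding holds automatically when $\mathcal A=\mathcal C$. Theorem 5 of DFPP assumes $\mathcal A=\mathcal C$ and reversible foldings, and it also forbids *self-unfolding*, that is, applying R2 when the predicate of $H$ is $p$. Theorem 2 shows that this last restriction is unnecessary. Thus, for $\mathcal A=\mathcal C$, a transformation sequence can make a definable model available only if it contains a non-reversible folding.

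## 4 Predicate Pairing

The Predicate Pairing strategy (DFPP, Algorithm 1) applies rules R1–R4 and introduces definitions of the form $\mathit{newp}(X)\leftarrow d,A_1,A_2$. Here $X$ lists all the variables of the atoms $A_1$ and $A_2$, and $d$ is a conjunction of equalities between them. Hence $d$ belongs to every admissible class $\mathcal A$. There are no local variables, so (L) is vacuous and the misprint noted above does not affect the strategy. Theorem 1 gives the following result.

**Corollary 1 (DFPP, Theorem 6(ii)).** *If the input of Predicate Pairing has an $\mathcal A$-definable model, then so does its output.*

The new model interprets each paired predicate as the conjunction of $d$ with the formulas given for $A_1$ and $A_2$. Termination of the strategy and equisatisfiability of its input and output are separate results of DFPP, which we neither use nor reprove.

## 5 Related Work and Conclusions

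The closest work is DFPP, from which we take the rules, the notions of soundness and completeness, and the statement of Theorem 1. That theorem extends a result on linearization (De Angelis et al. 2015) and is recalled in a later survey (De Angelis et al. 2022). Bjørner et al. (2015) had shown earlier that unfolding preserves definable models when the constraints admit interpolation.

The model $\mathbb M^*$ is the one that DFPP eventually reach, and the simplification lies in showing that it is a model. A model of $P_i$ need not satisfy a folded clause. For this reason DFPP strengthen the induction hypothesis with tightness, produce a symbolic interpretation at every step, and check for each rule that it is a definable model and is tight. After expansion, folding changes nothing up to equivalence, and the induction reduces to the transitivity of $\models$. No intermediate model is built, no invariant is maintained, and definability is checked once, by (Cl).

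The device itself is classical. It is the elimination of defined symbols from an extension by definitions (Shoenfield 1967). Reading a definition as an equivalence (Clark 1978) also underlies the familiar partial correctness arguments for unfold/fold transformations (Burstall and Darlington 1977; Tamaki and Sato 1984; see Etalle and Gabbrielli 1996 for rules with constraints). Our point is that this device suffices for $\mathcal A$-soundness.

To undo an unfolding, DFPP interpret $p$ as the disjunction of the bodies of its clauses, and then examine three subcases. Our proof of Theorem 2 intersects that disjunction with the given interpretation of $p$, which is what makes self-unfolding harmless. The same intersection turns a $k$-inductive invariant (Sheeran et al. 2000) into an inductive one, and we borrow it from the latticed $k$-induction of Batz et al. (2021).

In conclusion, a definable model is carried forwards through a whole derivation by one substitution, and backwards through an unfolding by one intersection.

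## References

Batz, K., Chen, M., Kaminski, B. L., Katoen, J.-P., Matheja, C., and Schröer, P. 2021. Latticed $k$-induction with an application to probabilistic programs. In *Proc. CAV 2021*. arXiv:2105.14100.

Bjørner, N., Gurfinkel, A., McMillan, K., and Rybalchenko, A. 2015. Horn clause solvers for program verification. In *Fields of Logic and Computation II*, LNCS 9300, 24–51.

Burstall, R. M. and Darlington, J. 1977. A transformation system for developing recursive programs. *Journal of the ACM* 24(1), 44–67.

Clark, K. L. 1978. Negation as failure. In *Logic and Data Bases*. Plenum Press, 293–322.

De Angelis, E., Fioravanti, F., Gallagher, J. P., Hermenegildo, M. V., Pettorossi, A., and Proietti, M. 2022. Analysis and transformation of constrained Horn clauses for program verification. *Theory and Practice of Logic Programming* 22(6), 974–1042.

De Angelis, E., Fioravanti, F., Pettorossi, A., and Proietti, M. 2015. Proving correctness of imperative programs by linearizing constrained Horn clauses. *Theory and Practice of Logic Programming* 15(4–5), 635–650.

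De Angelis, E., Fioravanti, F., Pettorossi, A., and Proietti, M. 2018 (DFPP). Predicate Pairing for program verification. *Theory and Practice of Logic Programming* 18(2), 126–166. arXiv:1708.01473.

Etalle, S. and Gabbrielli, M. 1996. Transformations of CLP modules. *Theoretical Computer Science* 166, 101–146.

Sheeran, M., Singh, S., and Stålmarck, G. 2000. Checking safety properties using induction and a SAT-solver. In *Proc. FMCAD 2000*, LNCS 1954.

Shoenfield, J. R. 1967. *Mathematical Logic*. Addison-Wesley.

Tamaki, H. and Sato, T. 1984. Unfold/fold transformation of logic programs. In *Proc. ICLP 1984*, 127–138.

## Appendix

### Proof of Theorem 2

Given an $\mathcal A$-definable model $\mathbb M$ of $P_{i+1}$, we find one of $P_i$.

For R1, R3, and R4, the model $\mathbb M$ itself will do. For R1 we have $P_i\subseteq P_{i+1}$, and for R4 the two sets are equivalent. For a reversible R3, both $D$ and $E$ are in $P_{i+1}$, and together they imply $C$.

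For R2, put
$$\beta(X)=\bigvee_{j=1}^m\exists Y_j\,(c_j\wedge B_j),$$
where $Y_j$ lists the free variables of $(c_j,B_j)$ other than $X$. Let $\mathbb M'$ be like $\mathbb M$, except that $p$ denotes the relation defined in $\mathbb M$ by $p(X)\wedge\beta(X)$. By (Cl), $\mathbb M'$ is $\mathcal A$-definable.

Take a clause $F\in P_i$ and a valuation that makes its body true in $\mathbb M'$. The body is also true in $\mathbb M$, since we have only shrunk $p$.

The head of $F$ is then true in $\mathbb M$. If $F\neq C$, this is because $F\in P_{i+1}$. If $F=C$, then $p(X)$ holds in $\mathbb M'$, so $\beta(X)$ holds in $\mathbb M$. Thus, for some $j$ and some values of $Y_j$, the body of $C_j\in P_{i+1}$ is true in $\mathbb M$, and so is $H$.

The head is true in $\mathbb M'$ as well. This needs checking only when its predicate is $p$. In that case $F$ is one of the clauses from which $\beta$ is formed, and its body is true in $\mathbb M$. Hence $\beta$ holds in $\mathbb M$ at the arguments of the head. $\Box$

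### The Condition on Local Variables

Suppose that (L) is stated with $c$ in place of $e$, as printed in DFPP. Let $\mathcal A=\mathcal C=\mathrm{LIA}$ and
$$P_0=\{\ \mathit{false}\leftarrow \mathit{false},\,q(X,Y);\quad q(X,Y)\leftarrow\mathit{true}\ \}.$$
Interpreting $q$ as *true* gives an $\mathcal A$-definable model of $P_0$.

Introduce the definition $r(U)\leftarrow V=0,\ q(U,V)$, and fold the first clause of $P_0$ with $\vartheta=\{U/X,V/Y\}$ and with $Y=1$ as $e$. The constraint $c$ is *false*, which is equivalent to $Y=1\wedge Y=0$ and does not contain $Y$. So the printed conditions are met.

The folded clause is $\mathit{false}\leftarrow Y=1,\ r(X)$, while the other two clauses imply $r(0)$. The resulting set therefore has no model at all. Condition (L) excludes this step because $Y$ occurs in $e$.
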